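\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{te}{Theorem}[section]
\newtheorem{de}[te]{Definition}
\newtheorem{lm}[te]{Lemma}
\newtheorem{pp}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{ex}[te]{Example}
\newtheorem{qu}[te]{Question}
\def\dokaz{\noindent{\bf Proof. }}
\def\kraj{\hfill $\Box$ \par \vspace*{2mm} }
\def\widemid{\hspace{1mm}\widetilde{\mid}\hspace{1mm}}
\newcommand{\zve}[1]{{{}^*\hspace{-0.5mm}#1}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cP{{\cal P}}
\def\cW{{\cal W}}
\def\bN{{\mathbb{N}}}
\def\bZ{{\mathbb{Z}}}
\def\bT{{\mathbb{T}}}
\def\hZ{\widehat{\mathbb{Z}}}
\def\BZ{{\rm b}\mathbb{Z}}
\def\cc{{\mathfrak{c}}}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
{\huge \bf Residues of divisibility classes\\[2mm] of ultrafilters}
\end{center}
\begin{center}
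Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\v Sobot determined which sets of residues modulo one prime are attained by a class of mutually divisible ultrafilters on $\bN$. We solve this problem for all moduli simultaneously, both integer and real: we characterize the images of such classes in the Bohr compactification of $\bZ$, and we count the classes with each image. In the ring of profinite integers the images are the orbits of closed groups of units, except that an orbit supported on finitely many primes must be an orbit of the whole unit group. Modulo an arbitrary $m\in\bN$ they are exactly the orbits of subgroups of $\bZ_m^\times$, while modulo an irrational number every nonempty closed set occurs. We then describe the sets of residues modulo any ultrafilter, and prove a converse to the theorem that strong congruence is compatible with the operations of $\beta\bZ$.
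\end{abstract}

\section{Introduction}

Let $\beta\bN$ be the space of ultrafilters on the set $\bN$ of positive integers. Divisibility was extended to $\beta\bN$ by \v Sobot in \cite{So1}: $\cF\widemid\cG$ holds if every set in $\cF$ that is upward closed for $\mid$ belongs to $\cG$. One writes $\cF=_\sim\cG$ when each of the two ultrafilters divides the other. By a {\it class} we mean an equivalence class of $=_\sim$. An account of the theory is given in \cite{Sur}. Natural numbers that divide each other are equal, but the members of a class need not even have the same residue modulo 3. Our purpose is to find out exactly how the residues can vary within a class.\\

A set $C\subseteq\bN$ is {\it convex} if $x,y\in C$ and $x\mid z\mid y$ imply $z\in C$. Such a set is the intersection of an upward closed and a downward closed set. So the class of $\cF$ consists of the ultrafilters containing all convex members of $\cF$; in particular, classes are closed in $\beta\bN$. The ultrafilters divisible by every natural number form a class, called $MAX$. At the other end lies the set $L$ of ultrafilters containing, for some $l$, the set of numbers with exactly $l$ prime factors (counted with multiplicity).

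An ultrafilter contains exactly one residue class modulo $m\in\bN$, and this defines its residue modulo $m$. Two theorems on the residues of a class were proved in \cite{So6}. According to Theorem 2.8 of that paper, the sets of residues of classes modulo a prime $p$ are exactly the {\it geometric} sets $\{sr^k\bmod p:k\in\bN\}$, where $p\nmid r$. Theorem 2.5 concerns all moduli at once, but only classes with constant residues. It says that a consistent system of residues is shared by all members of some class outside $L$, provided that for infinitely many primes $p$ the prescribed residue modulo some power of $p$ is nonzero.

The same paper introduced a weak and a strong congruence modulo an ultrafilter $\cM$, and showed that the strong one is compatible with addition and multiplication (\cite{So6}, Theorem 5.7). Di Nasso, Luperi Baglini, Mennuni, Pierobon and Ragosta \cite{DLM} proved that the weak congruence is an equivalence relation if and only if $\cM$ is self-divisible, and that it then coincides with the strong one. They also showed that the quotient of $\beta\bZ$ by a strong congruence is a quotient of the profinite completion $\hZ$.\\

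We consider, together with the residues modulo integers, the limits $\lim_{n\to\cF}n\alpha$ in $\mathbb{R}/\bZ$. Up to scaling, these are the residues of $\cF$ modulo the real numbers $1/\alpha$. All this information is a single point of the Bohr compactification $\BZ$. The main result, Theorem \ref{main}, says that the images of classes in $\BZ$ are precisely the closed sets whose projection to $\hZ$ is an orbit $aH$ of a closed group $H$ of units, subject to one restriction: if only finitely many $p$-adic coordinates of $a$ are nonzero, the set must be the whole preimage of $a\hZ^\times$. In that case the class is unique, and in all other cases there are $2^\cc$ classes with the given image. Theorems 2.5 and 2.8 of \cite{So6} are both special cases.

Two devices come from the proofs of those theorems: omitting factors from a $\mid$-chain inside a convex set, and using spare primes to make numbers incomparable. Primitive roots and geometric progressions, which tie the argument of \cite{So6} to a cyclic group, are no longer needed. Instead, we build classes from many incomparable divisibility intervals, on which the residues are prescribed by lacunary interpolation.\\

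In Section \ref{secnec} we prove that the residues of a class form an orbit, and identify the acting group. Section \ref{seccon} contains the construction and the main theorem. Its consequences for integer and real moduli are listed in Section \ref{secint}. In Section \ref{secstr} we pass to ultrafilter moduli, and use the main theorem to characterize strong congruences among all equivalence relations on $\beta\bZ$. We close with two questions.\\

{\bf Notation.} $\omega=\bN\cup\{0\}$, $P$ is the set of primes, $\bZ_m=\bZ/m\bZ$, and $\equiv_m$ is congruence modulo $m$. For $x\mid y$ we put $[x,y]=\{z\in\bN:x\mid z\mid y\}$. The group of units of a ring $R$ is $R^\times$. We write $\bT=\mathbb{R}/\bZ$, and for $w\in\bT^l$ we let $\|w\|$ be the largest distance from a coordinate of $w$ to $0$. A tuple $\alpha\in\bT^l$ is {\it independent} if no nontrivial integer combination of its coordinates is $0$ in $\bT$. If $f$ maps $\bN$ to a compact Hausdorff space, $\widetilde f(\cF)=\lim_{n\to\cF}f(n)$ is its continuous extension. Integers are identified with principal ultrafilters, and the operations of $\beta\bZ$ are $\cF+\cG=\lim_{m\to\cF}\lim_{n\to\cG}(m+n)$ and $\cF\cdot\cG=\lim_{m\to\cF}\lim_{n\to\cG}mn$, as in \cite{HS}.

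\section{Residues of a class}\label{secnec}

Let $\hZ=\varprojlim\bZ_m=\prod_{p\in P}\hZ_p$, where $\hZ_p$ is the ring of $p$-adic integers. The map $\pi:\beta\bZ\to\hZ$, sending an ultrafilter to the system of its residues, is continuous and preserves $+$ and $\cdot$. For $a\in\hZ$ let $e_p(a)\in\omega\cup\{\infty\}$ be the valuation of its $p$-th coordinate, and let
$$T_a=\{p\in P:e_p(a)<\infty\},\qquad D_a=\{n\in\bN:a\equiv_n0\}.$$
The set $D_a$ is closed under divisors and least common multiples. Note that $c\in a\hZ$ if and only if $D_a\subseteq D_c$, and $c\in a\hZ^\times$ if and only if $D_a=D_c$.

\begin{de}
An orbit is a set $aH$, where $a\in\hZ$ and $H$ is a closed subgroup of $\hZ^\times$.
\end{de}

The set $T_a$ is the same for all elements $a$ of an orbit.

Identify $n\in\bZ$ with the map $\alpha\mapsto n\alpha$ from $\bT$ to $\bT$. The Bohr compactification $\BZ$ is the closure of $\bZ$ in the compact group $\bT^\bT$. Its elements $z$ are additive maps. We write $z\alpha$ for the value of $z$ at $\alpha$, and apply $z$ to tuples coordinatewise. By Kronecker's theorem the values of $z$ on an independent set of size $\cc$ can be chosen arbitrarily, so $|\BZ|=2^\cc$.

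Let $\rho:\beta\bZ\to\BZ$ be the continuous extension of the inclusion, so that $\rho(\cF)\alpha=\lim_{n\to\cF}n\alpha$. Since a closed subsemigroup of a compact group is a subgroup, $\bN$ is dense in $\BZ$, and $\rho[\beta\bN]=\BZ$. Define $\sigma:\BZ\to\hZ$ by letting $\sigma(z)\equiv_mr$ when $z\frac1m=\frac rm$. It is a continuous additive surjection, and $\pi=\sigma\circ\rho$.\\

In this section we use a $\cc^+$-saturated nonstandard extension. For $x\in\zve\bN$ let $v(x)=\{A\subseteq\bN:x\in\zve A\}$. The map $v:\zve\bN\to\beta\bN$ is onto. We write $\mu(\cF)$ and $\mu(\cC)$ for the preimages of an ultrafilter $\cF$ and of a class $\cC$.

\begin{pp}\label{sat}
(\cite{So5}, Theorem 3.4; see also \cite{Sur}) For $\cF,\cG\in\beta\bN$ the following are equivalent: $\cF\widemid\cG$; some $x\in\mu(\cF)$ divides some $y\in\mu(\cG)$; every $x\in\mu(\cF)$ divides some $y\in\mu(\cG)$.
\end{pp}

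Consequently, if $x,y\in\mu(\cC)$ and $x\mid z\mid y$, then $z\in\mu(\cC)$. Call $p\in\zve P$ {\it active} for $\cC$ if there is $x$ such that both $x$ and $xp$ lie in $\mu(\cC)$.

\begin{te}\label{coset}
Let $\cC$ be a class, $G$ a compact Hausdorff abelian group, and $\psi:(\bN,\cdot)\to G$ a homomorphism. Put $\psi^\circ(x)=\widetilde\psi(v(x))$ for $x\in\zve\bN$.

(a) $\widetilde\psi[\cC]$ is a coset of a closed subgroup $H$ of $G$, and $\psi^\circ(p)\in H$ for every active $p$.

(b) If $G$ is profinite, $H$ is the smallest closed subgroup containing $\psi^\circ(p)$ for all active $p$.
\end{te}

\dokaz We write $G$ multiplicatively. The elements $\psi^\circ(x)$, $\psi^\circ(y)$ and $\psi^\circ(xy)$ are the limits of $\psi(m)$, $\psi(n)$ and $\psi(mn)$ along the ultrafilter $\{A\subseteq\bN\times\bN:(x,y)\in\zve A\}$. Hence $\psi^\circ(xy)=\psi^\circ(x)\psi^\circ(y)$.

(a) The set $X=\widetilde\psi[\cC]$ is nonempty and closed. Let $g_1,g_2,g_3\in X$. By Proposition \ref{sat} there are $x_1\mid x_2\mid x_3$ in $\mu(\cC)$ with $\psi^\circ(x_i)=g_i$. The number $x=x_1\cdot(x_3/x_2)$ satisfies $x_1\mid x\mid x_3$, so $x\in\mu(\cC)$ and
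$$g_1g_2^{-1}g_3=\psi^\circ(x)\in X.$$
It follows that, for $g\in X$, the closed set $H=g^{-1}X$ is a subgroup. If $x,xp\in\mu(\cC)$, then $\psi^\circ(p)\in X^{-1}X=H$.

(b) A closed subgroup of a profinite group is an intersection of open subgroups. So let $K$ be an open subgroup containing $\psi^\circ(p)$ for all active $p$; we show that $H\subseteq K$. Put $A=\psi^{-1}[K]$. As $K$ is clopen, $\psi^\circ(x)\in K$ if and only if $x\in\zve A$. Given $h\in H$, choose $x\mid y$ in $\mu(\cC)$ with $\psi^\circ(x)=g$ and $\psi^\circ(y)=gh$. Every $p\in\zve P$ dividing $y/x$ is active, since $x\mid xp\mid y$, and so it lies in $\zve A$. A natural number whose prime factors all lie in $A$ belongs to $A$. By Transfer $y/x\in\zve A$, that is, $h\in K$.\kraj

Reduction modulo $m$ does not take values in a multiplicative group. To apply the theorem we therefore use the homomorphism
$$\chi:(\bN,\cdot)\to\hZ^\times,\qquad\chi(n)=\big(n/p^{e_p(n)}\big)_{p\in P}.$$

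\begin{te}\label{orbit}
Let $\cC$ be a class.

(a) $\pi[\cC]$ is an orbit $aH$, where $H$ is the closed subgroup generated by the elements $\chi^\circ(p)$ for $p$ active.

(b) If $\cC$ is not a singleton, each element of $\pi[\cC]$ is the image of $2^\cc$ members of $\cC$.
\end{te}

\dokaz (a) The sets $p^k\bN$ are upward closed, so $e_p:=e_p(\pi(\cF))$ is the same for all $\cF\in\cC$. Let $a_0=(p^{e_p})_{p\in P}$, where $p^\infty=0$. Then
\begin{equation}\label{eqfact}
\pi(\cF)=a_0\widetilde\chi(\cF)\qquad\mbox{for all }\cF\in\cC.
\end{equation}
Indeed, if $e_p=\infty$, the $p$-th coordinates of both sides vanish. Otherwise $\cF$ contains $\{n:e_p(n)=e_p\}$, and on this set $n=p^{e_p}\chi(n)_p$. Now apply Theorem \ref{coset} to $\chi$.

(b) By Proposition \ref{sat} there are distinct $x\mid y$ in $\mu(\cC)$, so there is an active $p$. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity, and let $\psi=(\chi,\Omega):\bN\to\hZ^\times\times\BZ$. Then $\widetilde\psi[\cC]$ is a coset of a closed subgroup $K$ containing $(\chi^\circ(p),1)$. The projection of $K$ to $\BZ$ is a closed subgroup containing the integer $1$, so it is all of $\BZ$. Hence $|K|=2^\cc$. Since $|\hZ^\times|=\cc$, the kernel of the projection $K\to\hZ^\times$ also has $2^\cc$ elements. Thus $\widetilde\chi$ takes each of its values on $\cC$ at least $2^\cc$ times. By (\ref{eqfact}) so does $\pi$, and $|\beta\bN|=2^\cc$.\kraj

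For $a\in\hZ$ let
$$\cC_a=\{\cF\in\beta\bN:D_a\in\cF\mbox{ and }n\bN\in\cF\mbox{ for all }n\in D_a\}.$$
The members of these sets are the self-divisible ultrafilters of \cite{DLM}. Part (a) of the next lemma is implicit in that paper, and part (b) extends Example 2.7(1) of \cite{So6}.

\begin{lm}\label{finite}
(a) $\cC_a$ is a class.

(b) If $T_a$ is finite, then $\cC_a=\{\cF\in\beta\bN:\pi(\cF)\in a\hZ^\times\}$ and $\rho[\cC_a]=\sigma^{-1}[a\hZ^\times]$.
\end{lm}

\dokaz (a) The sets defining $\cC_a$ are convex and have the finite intersection property, so $\cC_a$ is a nonempty union of classes. An upward closed set belongs to $\cF\in\cC_a$ if and only if it meets $D_a$, and this condition does not depend on $\cF$.

(b) If $\cF\in\cC_a$, then $D_{\pi(\cF)}=D_a$. Conversely, let $D_{\pi(\cF)}=D_a$. The complement of $D_a$ is the finite union $\bigcup_{p\in T_a}p^{e_p(a)+1}\bN$ of sets not in $\cF$, so $D_a\in\cF$ and $\cF\in\cC_a$. The second equality follows because $\rho[\beta\bN]=\BZ$.\kraj

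\section{Classes with prescribed residues}\label{seccon}

We are going to show that there are no restrictions beyond those just found. For $m,l\in\bN$, an independent $\alpha\in\bT^l$ and $0<\eps<1$ put
$$V(m,\alpha,\eps)=\{z\in\BZ:\sigma(z)\equiv_m0\mbox{ and }\|z\alpha\|\leq\eps\}.$$
We call these closed symmetric sets {\it basic neighborhoods}. They form a neighborhood base at $0$, because every finite subset of $\bT$ lies in the group generated by some $\frac1m$ and an independent tuple.

Besides the prime number theorem for arithmetic progressions, we need the following theorem of Vinogradov.

\begin{pp}\label{vin}
(\cite{Vin}, Chapter XI) For every irrational $\gamma$,
$$\sum_{q\in P,\ q\leq x}\exp(2\pi iq\gamma)=o(x/\log x)\qquad(x\to\infty).$$
\end{pp}

\begin{lm}\label{primes}
Let $T=\{t_n:n\in\bN\}\subseteq P$, where $t_{n+1}>2t_n$. Let $\gcd(r,m)=1$, let $\alpha\in\bT^l$ be independent, and let $O\subseteq\bT^l$ be nonempty and open. Then there are infinitely many primes $q\notin T$ such that $q\equiv_mr$ and $q\alpha\in O$.
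\end{lm}

\dokaz Write ${\bf e}(\gamma)=\exp(2\pi i\gamma)$, and let $q$ range over primes. For nonzero $k\in\bZ^l$ all the numbers $k\cdot\alpha+j/m$ are irrational, so
$$\sum_{q\leq x,\ q\equiv_mr}{\bf e}(qk\cdot\alpha)=\frac1m\sum_{j=0}^{m-1}{\bf e}(-jr/m)\sum_{q\leq x}{\bf e}\big(q(k\cdot\alpha+j/m)\big)=o(x/\log x).$$
The number of primes $q\leq x$ with $q\equiv_mr$ is asymptotic to $x/(\varphi(m)\log x)$, where $\varphi$ is Euler's function. By Weyl's criterion, a positive proportion of them satisfy $q\alpha\in O$. Only $O(\log x)$ of them lie in $T$.\kraj

The next lemma is an elementary form of the classical interpolation property of lacunary sequences; see \cite{Str}.

\begin{lm}\label{lacunary}
Let $0<\delta<1$, let $d_1,\dots,d_r\in\bN$ satisfy $d_{j+1}\geq2d_j/\delta$, and let $w_1,\dots,w_r\in\bT^l$. Then the open set $\{w\in\bT^l:\|d_jw-w_j\|<\delta\mbox{ for all }j\}$ is nonempty.
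\end{lm}

\dokaz We may assume $l=1$. We choose closed real intervals $I_1\supseteq\dots\supseteq I_r$, where $I_j$ has length $\delta/d_j$ and is centered at a solution of $d_jw=w_j$ modulo 1. This is possible since $I_j$ has length at least $2/d_{j+1}$, so its central part of length $1/d_{j+1}$ contains a suitable center for $I_{j+1}$. Any point of $I_r$ is as required.\kraj

We also need a variant of the antichain from the proof of \cite{So6}, Theorem 2.5.

\begin{lm}\label{markers}
If $T_a$ is infinite, there are primes $t_n$, powers $s_n$ of $t_n$, and numbers $c_n\in\bN$ (for $n\in\bN$) such that $t_{n+1}>2t_n$, $c_n\equiv_{n!}a$, and $s_n\mid c_{n'}$ if and only if $n=n'$.
\end{lm}

\dokaz At step $n$ choose $t_n\in T_a$ greater than $n$ and greater than $2t_j$ and $c_j$ for all $j<n$. Let $s_n$ be the least power of $t_n$ with $a\not\equiv_{s_n}0$. By the Chinese remainder theorem there is $c_n\in s_n\bN$ congruent to $a$ modulo $n!s_1\cdots s_{n-1}$. For $n'<n$ we have $c_{n'}<s_n$, and for $n'>n$ we have $c_{n'}\equiv_{s_n}a\not\equiv_{s_n}0$.\kraj

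\begin{te}\label{main}
Let $S\subseteq\BZ$. There is a class $\cC$ with $\rho[\cC]=S$ if and only if $S$ is closed, $\sigma[S]$ is an orbit $aH$, and one of the following holds:

(a) $T_a$ is infinite;

(b) $T_a$ is finite and $S=\sigma^{-1}[a\hZ^\times]$.

\noindent In case (a) there are exactly $2^\cc$ such classes, and $2^\cc$ of them are disjoint from $L$. In case (b) there is exactly one.
\end{te}

\dokaz ($\Rightarrow$) The set $S=\rho[\cC]$ is closed, and $\sigma[S]=\pi[\cC]$ is an orbit $aH$ by Theorem \ref{orbit}. If $T_a$ is finite, Lemma \ref{finite} shows that $\cC=\cC_a$ and that (b) holds. This also proves uniqueness in case (b).\\

($\Leftarrow$) In case (b) take $\cC_a$. So assume that $S$ is closed, $\sigma[S]=aH$ and $T_a$ is infinite. Take $t_n,s_n,c_n$ from Lemma \ref{markers} and put $T=\{t_n:n\in\bN\}$. Let $B$ be the set of integers $b>1$ with no prime factor in $T$. Fix a sequence $\langle(b_n,\tau_n):n\in\bN\rangle$ in $B\times\bN$ in which every element of $B\times\bN$ occurs infinitely often. (The labels $\tau_n$ are used only for counting the classes.) Let
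$$J=\{(n,q):n\in\bN,\ q\in P\setminus T,\ q\nmid b_n\},$$
and for $i=(n,q)\in J$ and $j\in\omega$ let
$$x_{i,j}=c_nqb_n^j,\qquad E_i=\bigcup_{k\in\bN}[x_{i,0},x_{i,k}].$$

\underline{Claim 1.} If an element of $E_i$ divides an element of $E_{i'}$, then $i=i'$. Hence the sets $E_i$ are pairwise disjoint, and $\bigcup_{i\in J}C_i$ is convex whenever each $C_i\subseteq E_i$ is convex.

{\it Proof of Claim 1.} Let $i=(n,q)$ and $i'=(n',q')$. We have $c_nq\mid c_{n'}q'b_{n'}^k$ for some $k$. Since $s_n\mid c_n$ and $t_n\nmid q'b_{n'}$, we get $s_n\mid c_{n'}$, so $n=n'$. Then $q\mid q'b_n^k$, so $q=q'$.\\

For a basic neighborhood $V$ and $k\in\bN$, let $J(V,k)$ be the set of $i\in J$ such that, in $\BZ$,
\begin{eqnarray}
&&[x_{i,0},x_{i,k}]\subseteq S+V,\label{eqin}\\
&&S\subseteq[x_{i,j},x_{i,j+1}]+V\quad\mbox{for all }j<k.\label{eqdense}
\end{eqnarray}

\underline{Claim 2.} For all $V$, $k$ and $\tau\in\bN$ there is $(n,q)\in J(V,k)$ with $\tau_n=\tau$.

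{\it Proof of Claim 2.} Let $V=V(m,\alpha,\eps)$ and $V'=V(m,\alpha,\eps/2)$, so that $V'+V'\subseteq V$. By compactness there are $z_1,\dots,z_r\in S$ with $S\subseteq\bigcup_{u=1}^r(z_u+V')$. Write $\sigma(z_u)=ah_u$ with $h_u\in H$. Using Lemma \ref{primes}, choose successively primes $p_1,\dots,p_r\notin T$ such that
$$p_u\equiv_mh_u\qquad\mbox{and}\qquad p_u>\frac4\eps(p_1\cdots p_{u-1})^{k\varphi(m)}.$$
Put $b=(p_1\cdots p_r)^{\varphi(m)}$. Then $b\in B$ and $b\equiv_m1$.

The divisors of $b^k$ form a lacunary sequence. Indeed, let $d\neq d'$ divide $b^k$, let $u$ be the largest index such that the exponents of $p_u$ in $d$ and $d'$ differ, and suppose the exponent is larger in $d'$. Then
$$d'/d\geq p_u/(p_1\cdots p_{u-1})^{k\varphi(m)}>4/\eps.$$

Every $d\mid b^k$ is congruent modulo $m$ to an element of $H$. Since $\sigma[S]=aH$, we can choose $\zeta_d\in S$ with $\sigma(\zeta_d)\equiv_mad$. The divisors $b^jp_u$ (for $0\leq j<k$ and $1\leq u\leq r$) are pairwise distinct, as the number of their prime factors determines $j$. Also $b^jp_u\equiv_mh_u$. So we can make the choice in such a way that
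$$\zeta_{b^jp_u}=z_u\qquad(0\leq j<k,\ 1\leq u\leq r).$$
By Lemma \ref{lacunary} the open set
$$O=\{w\in\bT^l:\|dw-\zeta_d\alpha\|<\eps/2\mbox{ for all }d\mid b^k\},$$
where $l$ is the length of $\alpha$, is nonempty. Choose $n\geq m$ with $(b_n,\tau_n)=(b,\tau)$; then $c_n\equiv_ma$. The tuple $c_n\alpha$ is independent, so Lemma \ref{primes} gives a prime $q\notin T$ with $q\nmid b$, $q\equiv_m1$ and $qc_n\alpha\in O$. Let $i=(n,q)\in J$.

For every $d\mid b^k$ we now have $c_nqd\equiv_mad\equiv_m\sigma(\zeta_d)$ and $\|c_nqd\alpha-\zeta_d\alpha\|<\eps/2$, that is,
$$c_nqd-\zeta_d\in V'.$$
This gives (\ref{eqin}). For $j<k$, the number $c_nqb^jp_u$ lies in $[x_{i,j},x_{i,j+1}]$, and $z_u+V'\subseteq c_nqb^jp_u+V$. This gives (\ref{eqdense}), and the claim is proved.\\

The sets $J(V,k)$ decrease when $V$ decreases or $k$ increases. By Claim 2, for every $\cG\in\beta\bN$ there is an ultrafilter on $J$ which contains all of them and is mapped to $\cG$ by $(n,q)\mapsto\tau_n$. So there are $2^\cc$ ultrafilters $\cW$ on $J$ containing all the sets $J(V,k)$. We associate a class to each such $\cW$. It will be the supremum of a $\widemid$-chain, obtained by limits as in \cite{So5}, Lemma 4.1.

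Fix a nonprincipal ultrafilter $\cN$ on $\omega$. A {\it selector} is a family $y=\langle y_{i,j}:i\in J,j\in\omega\rangle$ with $y_{i,j}\in[x_{i,j},x_{i,j+1}]$. It determines the ultrafilter
$$\cF_y=\big\{A\subseteq\bN:\{j\in\omega:\{i\in J:y_{i,j}\in A\}\in\cW\}\in\cN\big\}.$$
We have $y_{i,j}\mid x_{i,j+1}$, and $x_{i,j}\mid y_{i,j'}$ for all $j'\geq j$. Hence an upward closed set $U$ belongs to $\cF_y$ if and only if $\{i:x_{i,j}\in U\}\in\cW$ for some $j$. This condition does not involve $y$, so all the ultrafilters $\cF_y$ lie in one class, which we denote by $\cC(\cW)$.\\

\underline{Claim 3.} $\rho[\cC(\cW)]=S$.

{\it Proof of Claim 3.} Given a basic neighborhood $V$, let
$$C=\bigcup\{[x_{i,0},x_{i,k}]:k\in\bN,\ i\in J(V,k)\}.$$
Each $C\cap E_i$ is empty or the union of a chain of intervals, so $C$ is convex by Claim 1. For any selector $y$ we have $y_{i,j}\in C$ whenever $i\in J(V,j+1)$, so $C\in\cF_y$. Being convex, $C$ belongs to every member of $\cC(\cW)$. By (\ref{eqin}) it is contained in the closed set $S+V$, so $\rho[\cC(\cW)]\subseteq S+V$. Since $V$ is arbitrary and $S$ is closed, $\rho[\cC(\cW)]\subseteq S$.

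Conversely, let $z\in S$ and let $V$ be a basic neighborhood. By (\ref{eqdense}) there is a selector $y$ such that $y_{i,j}\in z+V$ whenever $i\in J(V,j+1)$. Then $\bN\cap(z+V)\in\cF_y$, so $\rho(\cF_y)\in z+V$. Thus the closed set $\rho[\cC(\cW)]$ meets every neighborhood of $z$, and so contains $z$.\\

If $X\in\cW$, the convex set $\bigcup_{i\in X}E_i$ belongs to each $\cF_y$, hence to all members of $\cC(\cW)$. As the $E_i$ are disjoint, distinct ultrafilters $\cW$ give distinct classes. There are no more than $|\beta\bN|=2^\cc$ classes altogether. Finally, $x_{i,j}$ has more than $j$ prime factors. So all the upward closed sets $\{n:\Omega(n)>j\}$ belong to the members of $\cC(\cW)$, and $\cC(\cW)\cap L=\emptyset$.\kraj

\section{Integer and real moduli}\label{secint}

First we keep only the residues modulo integers.

\begin{co}\label{profinite}
A set $X\subseteq\hZ$ equals $\pi[\cC]$ for some class $\cC$ if and only if $X$ is an orbit $aH$ with $T_a$ infinite, or $X=a\hZ^\times$ for some $a\in\hZ$.
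\end{co}

\dokaz Necessity is part of Theorem \ref{main}. For sufficiency apply that theorem to $S=\sigma^{-1}[X]$.\kraj

In particular, a system of residues $a\in\hZ$ is shared by all members of some class if and only if $T_a$ is infinite or $a=0$. Theorem 2.5 of \cite{So6} follows from Theorem \ref{main} by taking $S=\sigma^{-1}[\{a\}]$.

\begin{co}\label{modm}
Let $m\in\bN$ and $X\subseteq\bZ_m$. Then $X$ is the set of residues modulo $m$ of some class if and only if $X=sK$ for some $s\in\bZ_m$ and some subgroup $K$ of $\bZ_m^\times$.
\end{co}

\dokaz The reduction of an orbit modulo $m$ has this form. Conversely, given $s$ and $K$, choose $a\in\bN$ with $a\equiv_ms$, and let $H$ be the preimage of $K$ under the surjection $\hZ^\times\to\bZ_m^\times$. Then $T_a=P$ and $aH$ reduces to $sK$, so Corollary \ref{profinite} applies.\kraj

For prime $m$ the group $\bZ_m^\times$ is cyclic, and we recover Theorem 2.8 of \cite{So6}. For composite $m$ geometric sets are not enough: $\{1,3,5,7\}$ is the set of residues of a class modulo 8.

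Irrational moduli behave quite differently.

\begin{co}\label{real}
Let $m\in\bN$ and let $\alpha\in\bT^l$ be independent. A set $Y\subseteq\bZ_m\times\bT^l$ has the form
$$\Big\{\big(\cF\bmod m,\ \lim_{n\to\cF}n\alpha\big):\cF\in\cC\Big\}$$
for some class $\cC$ if and only if $Y$ is closed and its projection to $\bZ_m$ is a set $sK$ as in Corollary \ref{modm}. In particular, every nonempty closed subset of $\bT^l$ equals $\{\lim_{n\to\cF}n\alpha:\cF\in\cC\}$ for some class $\cC$.
\end{co}

\dokaz Only sufficiency needs a proof. Take $a$ and $H$ as in the previous proof, and let
$$S=\{z\in\BZ:\sigma(z)\in aH\mbox{ and }(\sigma(z)\bmod m,\ z\alpha)\in Y\}.$$
By Kronecker's theorem the points $n\alpha$, with $n$ in any given residue class, are dense in $\bT^l$. So $z\mapsto(\sigma(z),z\alpha)$ maps $\BZ$ onto $\hZ\times\bT^l$. Therefore the closed set $S$ satisfies $\sigma[S]=aH$, and its image in $\bZ_m\times\bT^l$ is $Y$. Apply Theorem \ref{main}(a). The last statement is the case $m=1$.\kraj

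\section{Strong congruence}\label{secstr}

Strong congruence modulo $\cM\in\beta\bN$ was defined in \cite{So6} by means of iterated nonstandard extensions. We use the following equivalent form (see \cite{So6}, Lemma 6.5, and the preliminaries of \cite{DLM}): for $\cF,\cG\in\beta\bZ$,
$$\cF\equiv^s_\cM\cG\quad\mbox{if and only if}\quad\{m\in\bN:\cF\equiv_m\cG\}\in\cM.$$
In other words, $\pi(\cF)-\pi(\cG)$ belongs to the ideal
$$I_\cM=\{a\in\hZ:D_a\in\cM\}.$$
So, as in \cite{DLM}, the residues modulo $\cM$ can be identified with the elements of $R_\cM=\hZ/I_\cM$.

\begin{te}\label{modM}
Let $\cM\in\beta\bN$.

(a) The sets of residues of classes modulo $\cM$ are exactly the images in $R_\cM$ of the orbits listed in Corollary \ref{profinite}. If $T_c$ is infinite for some $c\in I_\cM$, they are the images of all orbits.

(b) Suppose that $\cM$ is prime, that is, $P\in\cM$. Then $R_\cM$ is the ultraproduct $\prod_{p\in P}\bZ_p/\cM$ of the finite prime fields. The sets of residues of classes are $\{0\}$ and the cosets, in $R_\cM^\times$, of the images of closed subgroups of $\prod_{p\in P}\bZ_p^\times$.
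\end{te}

\dokaz (a) The first statement follows from Corollary \ref{profinite}. If $c\in I_\cM$, $T_c$ is infinite and $T_a$ is finite, then $T_{a+c}$ is infinite, and the orbits $aH$ and $(a+c)H$ have the same image in $R_\cM$.

(b) Here $I_\cM$ is the kernel of the natural surjection of $\hZ$ onto the ultraproduct. It contains $c=(p)_{p\in P}$, for which $T_c=P$. Since $\hZ^\times\to\prod_{p\in P}\bZ_p^\times$ is a continuous surjection of compact groups, the closed subgroups of the second group are exactly the images of the closed subgroups of the first. Now use (a).\kraj

By the result of \cite{DLM} quoted in the Introduction, this also covers the weak congruence whenever it is an equivalence relation.

\begin{ex}
{\rm Taking products of subgroups in Theorem \ref{modM}(b), we see that every ultraproduct of geometric sets is a set of residues of a class modulo a prime ultrafilter. There can be others. By Dirichlet's theorem there is a prime ultrafilter $\cM$ congruent to $1$ modulo every power of $2$. Let $g_p$ generate the Sylow 2-subgroup of $\bZ_p^\times$, let $g=(g_p)_{p\in P}$, and let $X\subseteq R_\cM$ be the image of the closed group $\{g^t:t\in\hZ_2\}$. The order of $g_p$ tends to infinity along $\cM$, so $X\cong\hZ_2$ is torsion-free and $-1\notin X$. But a geometric set modulo an odd prime $p$ that contains $1$ and $g_p$ is a subgroup containing $-1$. So $X$ is not an ultraproduct of geometric sets.}
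\end{ex}

Finally, we prove a converse to Theorem 5.7 of \cite{So6}. Extend $=_\sim$ to $\beta\bZ$ by declaring $0$ equivalent only to itself, and nonzero $\cF,\cG$ equivalent when $|\cF|=_\sim|\cG|$. Note that condition (ii) below assumes neither compatibility with multiplication nor any topological property.

\begin{te}\label{converse}
For an equivalence relation $\approx$ on $\beta\bZ$ the following conditions are equivalent:

(i) $\approx$ is $\equiv^s_\cM$ for some $\cM\in\beta\bN$;

(ii) $\approx$ is compatible with $+$, and the set $N=\{\cF\in\beta\bZ:\cF\approx0\}$ is closed under $=_\sim$ and contains a nonprincipal ultrafilter;

(iii) there is an ideal $I$ of $\hZ$ such that $\cF\approx\cG$ if and only if $\pi(\cF)-\pi(\cG)\in I$.

\noindent Thus strong congruences are in one-to-one correspondence with the ideals of $\hZ$.
\end{te}

\dokaz (i)$\Rightarrow$(ii) Compatibility holds because $\pi$ is additive. The set $N=\{\cF:D_{\pi(\cF)}\in\cM\}$ contains $MAX$, and $D_{\pi(\cF)}$ is invariant under $=_\sim$.\\

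(ii)$\Rightarrow$(iii) Let $\cE\in N$ be nonprincipal. Then $-\cE\in N$, so $\cE-\cE\in N$. This ultrafilter is nonprincipal and $\pi(\cE-\cE)=0$, so $|\cE-\cE|\in MAX$. Hence $N$ contains $\pi^{-1}[\{0\}]$, which consists of $0$ and the ultrafilters $\pm\cF$ for $\cF\in MAX$. If $\pi(\cF)=\pi(\cG)$, it follows that
$$\cF\approx\cF+(-\cG+\cG)=(\cF-\cG)+\cG\approx\cG.$$
Therefore $\approx$ is the preimage under $\pi$ of an equivalence relation on $\hZ$ compatible with addition. Such a relation is congruence modulo an additive subgroup $I$, and $N=\pi^{-1}[I]$.

Let $a\in I$. By Corollary \ref{profinite} there is a class $\cC$ with $\pi[\cC]=a\hZ^\times$. It meets $N$, so it is contained in $N$. Thus $a\hZ^\times\subseteq I$. It remains to observe that every $c\in\hZ$ is a sum of units. If $c\equiv_20$, then for each $p$ we can choose $u_p\in\{1,-1\}$ so that $c_p-u_p$ is a unit of $\hZ_p$, and $c=u+(c-u)$ for $u=(u_p)_{p\in P}$. Otherwise apply this to $c-1$. So $I$ is an ideal.\\

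(iii)$\Rightarrow$(i) We show that the family
$$\{D_a:a\in I\}\cup\{\bN\setminus D_c:c\in\hZ\setminus I\}$$
has the finite intersection property; any ultrafilter $\cM$ containing it then satisfies $I_\cM=I$. For $a,a'\in I$ let $f\in\hZ$ have $p$-th coordinate $1$ if $e_p(a)\leq e_p(a')$, and $0$ otherwise. Then $a''=fa+(1-f)a'\in I$ and $D_{a''}=D_a\cap D_{a'}$. So it suffices to consider one $a\in I$ and $c_1,\dots,c_k\notin I$. Since $c_j\notin a\hZ$, there is $n_j\in D_a\setminus D_{c_j}$. The least common multiple of $n_1,\dots,n_k$ belongs to $D_a$ and to none of the sets $D_{c_j}$.\kraj

\begin{ex}\label{sharp}
{\rm Neither assumption on $N$ in (ii) can be omitted, even for relations compatible with both operations. For equality we have $N=\{0\}$, which is closed under $=_\sim$. The relation $\rho(\cF)=\rho(\cG)$ is compatible with $+$ and $\cdot$, since $\rho$ is additive and $\rho(\cF\cdot\cG)\alpha=\rho(\cF)(\rho(\cG)\alpha)$. Its set $N$ contains every $\cF-\cF$. But it is not a strong congruence, because $\rho$ is not constant on $MAX$, by Lemma \ref{finite}(b) with $a=0$.}
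\end{ex}

\section{Final remarks and questions}

The quotient by the second relation of Example \ref{sharp} is the ring of all endomorphisms of the discrete group $\bT$, which is not commutative. We do not know whether commutativity can replace the reference to divisibility in Theorem \ref{converse}.

\begin{qu}
Suppose that an equivalence relation on $\beta\bZ$ is compatible with $+$ and $\cdot$, and that the quotient is a commutative ring. Must it be a strong congruence?
\end{qu}

The pattern of an ultrafilter records the prime powers occurring in its nonstandard generators. The possible patterns were characterized in \cite{Pat}. Since Theorem \ref{orbit} expresses the group acting on the residues in terms of nonstandard primes, the two classifications may have a common refinement.

\begin{qu}
Given a pattern, which sets from Theorem \ref{main} are images of classes containing an ultrafilter with that pattern?
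\end{qu}

\end{document}
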